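\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cp}{\mathbb{C}_+}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title{DNN Expression Rates for High-dimensional Option Prices:\\
A Short Proof via Holomorphy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Elbr\"achter, Grohs, Jentzen, and
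Schwab: in the Black--Scholes model with $d$ uncorrelated assets, the price of a European
maximum option can be approximated on a cube, to uniform accuracy $\eps$, by a ReLU network
of depth $\Oh(\ln(d)\ln(d/\eps))$ with $\Oh(d^{2+1/n}\eps^{-1/n})$ nonzero weights, for every
$n\in\N$. The only regularity we use is that the lognormal distribution function is bounded and
holomorphic on the right half-plane. One application of Cauchy's estimate turns the price into a
short sum of products, and a second turns every factor into a polynomial with bounded
coefficients. The network then only has to multiply numbers in $[0,1]$. The argument also
improves the number of weights to $\Oh(d^2\ln^4(d/\eps))$ at the same depth.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Deep neural networks (DNNs) can express the solutions of many high-dimensional Kolmogorov
equations with a number of weights that is polynomial in the dimension $d$ and in the reciprocal
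of the accuracy $\eps$. The general results of this kind, such as \cite{GHJW}, come from Monte
Carlo sampling and therefore give a fixed power of $\eps^{-1}$. Elbr\"achter, Grohs, Jentzen, and
Schwab \cite{EGJS} showed that for the European maximum option this power can be made
arbitrarily small, in the uniform norm, while the dependence on $d$ stays polynomial. Their proof
is long, and our aim is to replace it by a short one.

We measure networks as in \cite{EGJS,PV}. A \emph{network} is a tuple $\Phi=(A_1,\dots,A_L)$ of
affine maps $A_l\colon\R^{N_{l-1}}\to\R^{N_l}$. Its \emph{depth} is $\L(\Phi)=L$. Its \emph{size}
$\M(\Phi)$ counts the nonzero entries of the matrices and bias vectors of $A_1,\dots,A_L$. Its
\emph{realization} is
\[
 R(\Phi)=A_L\circ\varrho\circ A_{L-1}\circ\dots\circ\varrho\circ A_1,
\]
where the ReLU function $\varrho(v)=\max\{v,0\}$ acts on each component.

\subsection{Contributions and Main Result}

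The price $u_d\colon[0,T]\times(0,\infty)^d\to\R$ of the maximum option with strikes
$K_1,\dots,K_d$ solves
\begin{equation}\label{eq:pde}
 \partial_tu_d+\frac{\mu}{2}\sum_{i=1}^dx_i\,\partial_{x_i}u_d
 +\frac{\sigma^2}{2}\sum_{i=1}^dx_i^2\,\partial_{x_i}^2u_d=0,
 \qquad
 u_d(T,x)=\max\{x_1-K_1,\dots,x_d-K_d,0\}.
\end{equation}
As usual, the solution meant is the one that is continuous, of class $C^{1,2}$ for $t<T$, and of at
most polynomial growth in $x$. It is given by the Feynman--Kac formula, as
in \cite{EGJS}.\footnote{We write the drift as $\mu/2$, following the equation in \cite{EGJS}.
Proposition 2.1 there is written for the drift $\mu$. As $\mu\in\R$ is arbitrary, the choice does not
affect the theorem.}

\begin{theorem}\label{thm:main}
Let $\mu\in\R$, $T,\sigma,a\in(0,\infty)$, $b\in(a,\infty)$, $(K_i)_{i\in\N}\subseteq[0,\infty)$, and
let $u_d$, $d\in\N$, be the solutions of \eqref{eq:pde}. Then there exist $C\in(0,\infty)$, depending
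only on $\mu,\sigma,T,a,b$, and networks $\Gamma_{d,\eps}$ such that for every $d\in\N$ and
$\eps\in(0,1]$
\begin{enumerate}[(i)]
\item $\L(\Gamma_{d,\eps})\le C\max\{1,\ln(d)\}\,(|\ln(\eps)|+\ln(d)+1)$,
\item $\M(\Gamma_{d,\eps})\le Cd^2\,(|\ln(\eps)|+\ln(d)+1)^4$, and
\item $\sup_{x\in[a,b]^d}|u_d(0,x)-[R(\Gamma_{d,\eps})](x)|\le\eps$.
\end{enumerate}
\end{theorem}

For $y\ge1$ and $n\in\N$ we have $1+\ln(y)\le4n\,y^{1/(4n)}$. Taking $y=d/\eps$ in (ii) gives
\begin{equation}\label{eq:spectral}
 \M(\Gamma_{d,\eps})\le C(4n)^4\,d^{2+\frac1n}\eps^{-\frac1n}\qquad\text{for every }n\in\N.
\end{equation}
Statements (i), \eqref{eq:spectral}, and (iii) are the main theorem of \cite{EGJS} (Theorem 1.1
there, with its detailed form in Theorem 7.3). In addition, one family of networks now serves all $n$, and the
strikes need not be bounded.

From \cite{EGJS} we keep the starting point: the price is a one-dimensional integral involving
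a product of $d$ distribution functions, and a quadrature rule turns the integral into a sum.
The proof in \cite{EGJS} then bounds derivatives of every order of the factors and of their product,
estimates Gaussian tails, and approximates general $C^n$ functions by networks through local Taylor
polynomials and a partition of unity. We need none of these steps, for three reasons.
\begin{itemize}
\item On the right half-plane each factor is holomorphic and bounded by one constant $B$, both in the
integration variable and in the asset price. This replaces all derivative estimates.
\item For the product, the trivial bound $B^d$ is enough. Gauss quadrature on a dyadic interval
converges geometrically, so $\Oh(d)$ extra nodes absorb this bound. Dyadic intervals also make a long range of
integration cheap, so Markov's inequality handles the tail.
\item In the asset price, each factor is a single power series on all of $[a,b]$, with coefficients
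bounded by $B$. One product network therefore computes both the monomials and the $d$-fold products.
All intermediate values are nonnegative, so networks can be composed by simply listing their layers.
\end{itemize}

The individual tools are known. Gauss rules on geometric meshes are standard in $hp$ quadrature
\cite{Schwab}. The passage from analytic functions to ReLU networks through polynomials is due to E and Wang
\cite{EW} and to Opschoor, Schwab, and Zech \cite{OSZ}; see \cite{LSW} for recent refinements. The
sources of the product network are given in Section~\ref{sec:products}. For option prices, Gonon and Schwab
\cite{GS} used analyticity in all $d$ variables at once, in far more general L\'evy models. They obtain size
$\Oh(|\ln(\eps)|^\alpha)$ with $\alpha$ proportional to $d$. Here analyticity is used in one variable at a
time, and the exponent does not depend on $d$. We use no result on neural networks without proving it.

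\subsection{Outline}

Section~\ref{sec:formula} recalls the integral formula for the price, and
Section~\ref{sec:holo} proves the holomorphy bound. Section~\ref{sec:quad} discretizes the integral.
Sections~\ref{sec:calculus} and~\ref{sec:products} build the product network, and
Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:discussion} describes two
variants.

\section{The Pricing Formula}\label{sec:formula}

The following notation is in force for the rest of the paper.

\begin{setting}\label{set:main}
Let $\mu,T,\sigma,a,b,(K_i)_{i\in\N}$, and $u_d$ be as in Theorem~\ref{thm:main}. Let
$\nu=\frac12(\mu-\sigma^2)T$ and $s=\sigma\sqrt T$, and let $Z_1,Z_2,\dots$ be independent random variables
with density $p(v)=(2\pi s^2)^{-1/2}e^{-(v-\nu)^2/(2s^2)}$. For $z,c\in(0,\infty)$ and $x\in[a,b]^d$ let
\[
 H(z)=\P(e^{Z_1}\le z),\qquad F_x(c)=1-\prod_{i=1}^dH\Big(\frac{K_i+c}{x_i}\Big).
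\]
The letter $C$, whose value may change from line to line, and the constants in $\Oh(\cdot)$ depend only on
$\mu,\sigma,T,a,b$.
\end{setting}

The formula in the next lemma is that of \cite[Proposition 2.1]{EGJS}.

\begin{lemma}\label{lem:formula}
Let $d\in\N$ and $x\in[a,b]^d$. Then $u_d(0,x)=\int_0^\infty F_x(c)\dd c$, and
$0\le F_x(c)\le\min\{1,Cd\,c^{-2}\}$ for every $c>0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:formula}]
Let $W$ be a $d$-dimensional standard Brownian motion and $X_t^i=x_i\exp(\frac12(\mu-\sigma^2)t+\sigma W_t^i)$.
By It\^o's formula $u_d(t,X_t)$ is a local martingale, and by the growth condition it is dominated by an
integrable random variable. This gives the Feynman--Kac formula
\[
 u_d(0,x)=\E[Y],\qquad Y=\max\{x_1e^{Z_1}-K_1,\dots,x_de^{Z_d}-K_d,0\}.
\]
By independence $\P(Y>c)=F_x(c)$ for $c>0$, and $\E[Y]=\int_0^\infty\P(Y>c)\dd c$. Since $K_i\ge0$, we have
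$\E[Y^2]\le db^2\,\E[e^{2Z_1}]$, and Markov's inequality gives $F_x(c)\le Cd\,c^{-2}$.
\end{proof}

\section{Holomorphy of the Lognormal Distribution Function}\label{sec:holo}

Write $\Cp=\{z\in\mathbb{C}\colon\operatorname{Re}z>0\}$. This domain suits the expression $(K_i+c)/x_i$,
because it is mapped into itself by nonnegative shifts, by positive dilations, and by $z\mapsto1/z$.

\begin{lemma}\label{lem:holo}
The function $H$ has a holomorphic extension to $\Cp$ which satisfies $|H|\le B$, where $B=e^{\pi^2/(8s^2)}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:holo}]
The density $p$ is entire, and $|p(v+\mathrm{i}y)|=e^{y^2/(2s^2)}p(v)$ for $v,y\in\R$. For $z>0$ we have
\[
 H(z)=\int_0^\infty p(\ln(z)-v)\dd v .
\]
On $\Cp$ the principal logarithm satisfies $|\operatorname{Im}\ln(z)|<\pi/2$, so the integrand has modulus at
most $B\,p(\ln|z|-v)$. Hence the integral converges locally uniformly on $\Cp$ and defines a holomorphic function
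bounded by $B$.
\end{proof}

We exploit this bound only through the following form of Cauchy's estimate.

\begin{lemma}\label{lem:cauchy}
Let $\beta,D\in(0,\infty)$, and let $f$ be holomorphic on $\Cp$ and real on $(0,\infty)$, with $|f|\le D$. Then there
exist $\alpha_0,\alpha_1,\ldots\in[-D,D]$ such that for every $m\in\N$ and $y\in(0,\beta]$
\[
 \Big|f(y)-\sum_{k=0}^{m-1}\alpha_k\Big(1-\frac y\beta\Big)^k\Big|\le D\,\frac\beta y\Big(1-\frac y\beta\Big)^m .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cauchy}]
The function $t\mapsto f(\beta(1-t))$ is holomorphic and bounded by $D$ on the open unit disc, and real for real $t$.
Its Taylor coefficients $\alpha_k$ at $0$ therefore lie in $[-D,D]$. At $t=1-y/\beta\in[0,1)$ the remainder is at
most $D\sum_{k\ge m}t^k=Dt^m/(1-t)$.
\end{proof}

\section{Quadrature}\label{sec:quad}

We first apply Lemma~\ref{lem:cauchy} in the variable $c$. Recall the Gauss--Legendre rule
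\cite[Section 3.4]{Szego}: for every compact interval $I$ and every $q\in\N$ there are $q$ nodes in $I$ and $q$ positive
weights which integrate all polynomials of degree less than $2q$ over $I$ exactly. In particular the weights sum to the length
$|I|$. So if a function is uniformly within $\delta$ of such a polynomial on $I$, its quadrature error is at most
$2|I|\delta$.

\begin{lemma}\label{lem:quad}
Let $d,\ell\in\N$. Then there exist $Q\in\N$ and $c_j,w_j\in(0,\infty)$, $1\le j\le Q$, which satisfy
\begin{enumerate}[(i)]
\item $Q\le Cd\ell^2$ and $\sum_{j=1}^Qw_j\le2^\ell$, and
\item $\sup_{x\in[a,b]^d}\big|u_d(0,x)-\sum_{j=1}^Qw_jF_x(c_j)\big|\le Cd\,2^{-\ell}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:quad}]
Split $[2^{-\ell},2^\ell]$ into $2\ell$ dyadic intervals $I=[\beta/2,\beta]$. On each of them take the
Gauss--Legendre rule with $q=\ell+\lceil d\log_4(B)\rceil$ nodes. Together these rules have $Q=2\ell q$ nodes and
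satisfy (i).

Fix $x\in[a,b]^d$. By Lemma~\ref{lem:holo}, the function $1-F_x$ extends holomorphically to $\Cp$ with bound $B^d$.
By Lemma~\ref{lem:cauchy} with $m=2q$, on each $I$ the function $F_x$ is within $2B^d4^{-q}\le2\cdot4^{-\ell}$ of a
polynomial of degree less than $2q$. The quadrature error on $[2^{-\ell},2^\ell]$ is thus at most
$\sum_I4|I|\,4^{-\ell}\le4\cdot2^{-\ell}$. By Lemma~\ref{lem:formula}, the integral of $F_x$ over $(0,2^{-\ell})$ is at most
$2^{-\ell}$, and the integral over $(2^\ell,\infty)$ is at most $Cd\,2^{-\ell}$. Adding the three bounds gives (ii).
\end{proof}

\section{ReLU DNN Calculus}\label{sec:calculus}

We combine networks in two ways, both immediate from the definitions.
\begin{enumerate}[(a)]
\item \emph{Chaining.} Listing the layers of $\Phi$ and then those of $\Psi$ gives a network that realizes
$R(\Psi)\circ\varrho\circ R(\Phi)$. Depths and sizes add. This realization equals $R(\Psi)\circ R(\Phi)$ wherever all
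components of $R(\Phi)$ are nonnegative, which will be the case each time we chain.
\item \emph{Parallelization.} Networks of equal depth, each reading some of the coordinates of a common input, form one
network of that depth: stack their first layers and make the later layers block diagonal. Sizes add.
\end{enumerate}
To keep values in $[0,1]$ we use the clipping function $\kappa(v)=\varrho(v)-\varrho(v-1)=\min\{1,\max\{0,v\}\}$.
If $A\colon\R^k\to\R$ is affine, then $\kappa\circ A$ is realized with depth $2$ and size at most $2k+4$. Errors are
propagated by the elementary inequalities
\begin{equation}\label{eq:stable}
 |\kappa(v)-y|\le|v-y|,\qquad
 \Big|\prod_{i=1}^ky_i-\prod_{i=1}^ky_i'\Big|\le\sum_{i=1}^k|y_i-y_i'|,
\end{equation}
which hold for $v\in\R$ and $y,y_i,y_i'\in[0,1]$.

\section{Expression Rates for Squares and Products}\label{sec:products}

Yarotsky \cite{Yarotsky} approximated $t^2$ by iterating the sawtooth map of Telgarsky \cite{Telgarsky}, and obtained
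products by polarization. We use a sawtooth with $N$ pieces instead of two, which trades size for depth as in
\cite{PV,LSYZ}. The proof below views the construction as the iteration of a functional equation,
as in \cite{DA}.

\begin{lemma}\label{lem:square}
Let $r,N\in\N$ with $N\ge2$. Then there exists a network of depth $\Oh(r)$ and size $\Oh(rN)$ whose realization $S$
satisfies $S(t)\ge0$ and $0\le t^2-S(t)\le N^{-2r}$ for every $t\in[0,1]$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:square}]
For $t\in[0,1]$ let
\[
 \Lambda(t)=\operatorname{dist}(Nt,2\Z)\in[0,1],\qquad g(t)=t^2-N^{-2}\Lambda(t)^2 .
\]
Since $\Lambda(t)\le Nt$, we have $g\ge0$. On each interval $[j/N,(j+1)/N]$ the function $\Lambda$ is affine with slope
$\pm N$, so the quadratic terms in $g$ cancel and $g$ is affine there as well. Both functions are continuous and
vanish at $0$. Hence both are linear combinations of $\varrho(t-j/N)$, $0\le j<N$. It follows that for each $k\ge0$ the map
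\[
 (t,v)\mapsto\big(\Lambda(t),\,v+N^{-2k}g(t)\big)
\]
of $[0,1]\times[0,\infty)$ into itself is realized with depth $2$ and size at most $4N+1$.

Starting from $(t_0,v_0)=(t,0)$, chain these maps for $k=0,\dots,r-1$ to obtain $(t_1,v_1),\dots,(t_r,v_r)$, and output
$S(t)=v_r\ge0$. By the definition of $g$, the quantity $v_k+N^{-2k}t_k^2$ does not depend on $k$. Therefore
$t^2-S(t)=N^{-2r}t_r^2\in[0,N^{-2r}]$.
\end{proof}

Longer products are computed by a binary tree, as in \cite{SH,SZ,EGJS}.

\begin{lemma}\label{lem:product}
Let $k,r,N\in\N$ with $N\ge2$. Then there exists a network $\Pi_k$, with realization $P_k$, which satisfies
\begin{enumerate}[(i)]
\item $\L(\Pi_k)\le Cr\ln(2k)$ and $\M(\Pi_k)\le CkrN$, and
\item $P_k(y)\in[0,1]$ and $\big|P_k(y)-\prod_{i=1}^ky_i\big|\le4kN^{-2r}$ for every $y\in[0,1]^k$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
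With $S$ from Lemma~\ref{lem:square}, define for $y,z\in[0,1]$
\[
 G(y,z)=\kappa\Big(2S\big(\tfrac{y+z}2\big)-\tfrac12S(y)-\tfrac12S(z)\Big)\in[0,1].
\]
Replacing $S(t)$ by $t^2$ turns the argument of $\kappa$ into $yz$, so $|G(y,z)-yz|\le2N^{-2r}$. Chaining an affine
map, three parallel copies of the network for $S$, and a clipped affine map realizes $G$ with depth $\Oh(r)$ and size
$\Oh(rN)$.

Pad the input with ones to length $2^J$, where $k<2^J\le2k$, and multiply in pairs with $G$. This tree has $J$ levels
and fewer than $2k$ copies of $G$, which gives (i). By \eqref{eq:stable}, the error after each copy of $G$ is at most
the sum of the errors of its two inputs plus $2N^{-2r}$. This gives (ii).
\end{proof}

\section{DNN Expression Rates for the Maximum Option}\label{sec:proof}

It remains to apply Lemma~\ref{lem:cauchy} in the variables $x_i$ and to evaluate the resulting polynomials and
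products by Lemma~\ref{lem:product}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $d\in\N$ and an integer $\ell\ge2$, to be chosen at the end. Take $Q,c_j,w_j$ from Lemma~\ref{lem:quad} and set
\[
 N=\ell,\qquad r=\Big\lceil\frac{2\ell}{\log_2(\ell)}\Big\rceil,\qquad
 m=\Big\lceil\frac{2\ell}{\log_2(b/(b-a))}\Big\rceil .
\]
Then $N^{-2r}\le16^{-\ell}$, $(1-a/b)^m\le4^{-\ell}$, $r\le3\ell/\log_2(\ell)\le3\ell$, and $m\le C\ell$. Let $P_m$ and
$P_d$ be given by Lemma~\ref{lem:product} for these $r$ and $N$. Below, $1\le i\le d$, $1\le j\le Q$, and $0\le k<m$.

\smallskip\noindent\emph{Construction.}
By Lemma~\ref{lem:holo}, the function $h_{ij}(z)=H((K_i+c_j)/z)$ is holomorphic and bounded by $B$ on $\Cp$.
Lemma~\ref{lem:cauchy} with $\beta=b$ gives coefficients $\alpha_{ijk}\in[-B,B]$ such that for $x\in[a,b]^d$
\begin{equation}\label{eq:series}
 \Big|h_{ij}(x_i)-\sum_{k=0}^{m-1}\alpha_{ijk}t_i^k\Big|\le\frac{Bb}a\,4^{-\ell},
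 \qquad\text{where } t_i=1-\frac{x_i}b\in[0,1].
\end{equation}
For $x\in[a,b]^d$ define
\[
 y_{ik}=P_m(\underbrace{t_i,\dots,t_i}_{k},1,\dots,1),\qquad
 \tilde h_{ij}=\kappa\Big(\sum_{k=0}^{m-1}\alpha_{ijk}y_{ik}\Big),\qquad
 \tilde u(x)=\sum_{j=1}^Qw_j\big(1-P_d(\tilde h_{1j},\dots,\tilde h_{dj})\big).
\]

\noindent\emph{Error.}
Lemma~\ref{lem:product} gives $|y_{ik}-t_i^k|\le4m\,16^{-\ell}$. Since $h_{ij}(x_i)\in[0,1]$, it follows from
\eqref{eq:stable} and \eqref{eq:series} that
\[
 |\tilde h_{ij}-h_{ij}(x_i)|\le\frac{Bb}a\,4^{-\ell}+4Bm^2\,16^{-\ell}\le C\,4^{-\ell}.
\]
As $F_x(c_j)=1-\prod_ih_{ij}(x_i)$, a second use of Lemma~\ref{lem:product} and \eqref{eq:stable} gives
\[
 \big|1-P_d(\tilde h_{1j},\dots,\tilde h_{dj})-F_x(c_j)\big|\le4d\,16^{-\ell}+Cd\,4^{-\ell}\le Cd\,4^{-\ell}.
\]
Multiply by $w_j$, sum over $j$, and use both parts of Lemma~\ref{lem:quad}. This yields a constant $C_0\ge4$, depending
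only on $\mu,\sigma,T,a,b$, with
\begin{equation}\label{eq:error}
 \sup_{x\in[a,b]^d}|u_d(0,x)-\tilde u(x)|\le C_0d\,2^{-\ell}.
\end{equation}

\noindent\emph{Depth and size.}
On $[a,b]^d$ the function $\tilde u$ is realized by chaining the following five networks. The outputs of the first four
lie in $[0,1]$.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{llll}
network & output & depth & size\\\hline
one affine map & the arguments of all $y_{ik}$ & $1$ & $\Oh(dm^2)$\\
$dm$ parallel copies of $\Pi_m$ & all $y_{ik}$ & $\Oh(r\ln(2m))$ & $\Oh(dm^2rN)$\\
$dQ$ parallel clipped affine maps & all $\tilde h_{ij}$ & $2$ & $\Oh(dQm)$\\
$Q$ parallel copies of $\Pi_d$ & all $P_d(\tilde h_{1j},\dots,\tilde h_{dj})$ & $\Oh(r\ln(2d))$ & $\Oh(dQrN)$\\
one affine map & $\tilde u(x)$ & $1$ & $\Oh(Q)$
\end{tabular}
\end{center}
Since $m,r,N\le C\ell$ and $Q\le Cd\ell^2$, the total size is at most $Cd^2\ell^4$. Since $\ln(2m)\le C\ln(\ell)$ and
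$r\le3\ell/\log_2(\ell)$, we have $r\ln(2m)\le C\ell$. The total depth is therefore at most $C\ell\max\{1,\ln(d)\}$.

\smallskip
Given $\eps\in(0,1]$, let $\Gamma_{d,\eps}$ be this network for $\ell=\lceil\log_2(C_0d/\eps)\rceil\ge2$. Then
\eqref{eq:error} gives (iii), and $\ell\le C(|\ln(\eps)|+\ln(d)+1)$ gives (i) and (ii).
\end{proof}

\section{Discussion}\label{sec:discussion}

In \cite[Section 8]{EGJS} the spectral rate is attributed to the regularity of the univariate factors and to the number
of quadrature nodes. Theorem~\ref{thm:main} shows that neither prevents a polylogarithmic rate. We do not claim that the
exponents $2$ and $4$ in (ii) are optimal.

If the size bound of \cite{EGJS} is all that is wanted, the networks can be made much shallower. The error analysis uses
$r$ and $N$ only through $N^{-2r}\le16^{-\ell}$. For fixed $n\in\N$ we may thus take $r=4n$ and
$N=\lceil4^{\ell/r}\rceil\le C(d/\eps)^{1/(2n)}$. The table then gives size $\Oh(d^{2+1/n}\eps^{-1/n})$ and depth
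$\Oh(1+\ln(d)+\ln(1+|\ln(\eps)|))$, with constants that now also depend on $n$.

Finally, the law of the $Z_i$ entered only through the bounds on $\E[e^{2Z_i}]$ and on $|H|$ in $\Cp$. The proof therefore
also covers drifts and volatilities that vary with the asset, as long as they stay in fixed compact subsets of $\R$ and
$(0,\infty)$, respectively. Independence of the assets is essential to the argument, as it is in \cite{EGJS}.

\begin{thebibliography}{99}

\bibitem{DA} B.~Despr\'es and M.~Ancellin. A functional equation with polynomial solutions and application to neural
networks. \emph{C. R. Math. Acad. Sci. Paris} 358 (2020), 1059--1072.

\bibitem{EW} W.~E and Q.~Wang. Exponential convergence of the deep neural network approximation for analytic functions.
\emph{Sci. China Math.} 61 (2018), 1733--1740.

\bibitem{EGJS} D.~Elbr\"achter, P.~Grohs, A.~Jentzen, and Ch.~Schwab. DNN expression rate analysis of high-dimensional
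PDEs: application to option pricing. \emph{Constr. Approx.} 55 (2022), 3--71. arXiv:1809.07669.

\bibitem{GS} L.~Gonon and Ch.~Schwab. Deep ReLU network expression rates for option prices in high-dimensional,
exponential L\'evy models. \emph{Finance Stoch.} 25 (2021), 615--657.

\bibitem{GHJW} P.~Grohs, F.~Hornung, A.~Jentzen, and P.~von Wurstemberger. A proof that artificial neural networks
overcome the curse of dimensionality in the numerical approximation of Black--Scholes partial differential equations.
\emph{Mem. Amer. Math. Soc.} 284 (2023), no.~1410.

\bibitem{LSW} Y.~Lai, D.~Sun, and Y.~Wang. Approximation of analytic functions by ReLU neural networks with adjustable
depth and width. arXiv:2607.10589 (2026).

\bibitem{LSYZ} J.~Lu, Z.~Shen, H.~Yang, and S.~Zhang. Deep network approximation for smooth functions.
\emph{SIAM J. Math. Anal.} 53 (2021), 5465--5506.

\bibitem{OSZ} J.~A.~A.~Opschoor, Ch.~Schwab, and J.~Zech. Exponential ReLU DNN expression of holomorphic maps in high
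dimension. \emph{Constr. Approx.} 55 (2022), 537--582.

\bibitem{PV} P.~Petersen and F.~Voigtlaender. Optimal approximation of piecewise smooth functions using deep ReLU neural
networks. \emph{Neural Netw.} 108 (2018), 296--330.

\bibitem{SH} J.~Schmidt-Hieber. Nonparametric regression using deep neural networks with ReLU activation function.
\emph{Ann. Statist.} 48 (2020), 1875--1897.

\bibitem{Schwab} Ch.~Schwab. Variable order composite quadrature of singular and nearly singular integrals.
\emph{Computing} 53 (1994), 173--194.

\bibitem{SZ} Ch.~Schwab and J.~Zech. Deep learning in high dimension: neural network expression rates for generalized
polynomial chaos expansions in UQ. \emph{Anal. Appl.} 17 (2019), 19--55.

\bibitem{Szego} G.~Szeg\H{o}. \emph{Orthogonal Polynomials}, 4th ed. American Mathematical Society, 1975.

\bibitem{Telgarsky} M.~Telgarsky. Representation benefits of deep feedforward networks. arXiv:1509.08101 (2015).

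\bibitem{Yarotsky} D.~Yarotsky. Error bounds for approximations with deep ReLU networks. \emph{Neural Netw.} 94 (2017),
103--114.

\end{thebibliography}
\end{document}
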